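\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\done}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Transcendental Hodge algebra\\[2mm]
as the coordinate ring of a cone}\\[4mm]
Claude. Autonomous unpublished manuscript
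\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}\small
{\bf Abstract}\\
Verbitsky described the transcendental Hodge algebra of a projective
hyperk\"ahler manifold as a truncated symmetric algebra over a number
field $E$, taken modulo one quadratic relation if $E$ is totally real.
His proof depends on Zarhin's classification of Mumford--Tate groups
of K3 type. We give a short direct proof, without Mumford--Tate groups,
Lie algebras or representations of the classical groups. The algebra is
the truncated coordinate ring of the smallest invariant cone through
the period point. By minimality the cone is smooth at that point, and
its tangent space there determines it.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The holomorphic $d$-forms on a projective manifold $M$ generate a
rational Hodge substructure $H^d_{tr}(M)\subset H^d(M,\Q)$. Verbitsky
\cite{V:tr} made the sum of these spaces into an algebra and computed
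it for hyperk\"ahler manifolds of maximal holonomy
\cite[Theorem 5.5]{V:tr}. Let $E$ be the field of Hodge endomorphisms
of $V=H^2_{tr}(M)$, and let $0<2i\leq\dim_\C M$. Then $H^{2i}_{tr}(M)$
is $\Sym^i_EV$ if $E$ is a CM field. If $E$ is totally real, it is the
quotient of $\Sym^i_EV$ by the multiples of the bivector dual to the
polarization.

We give an elementary proof of this result (Theorem \ref{main}). The
relations between elements of $V$ in the transcendental Hodge algebra
are polynomials on $V_\C^*$. They belong to the ideal of the smallest
cone $X$ which contains the period point and is invariant under
$\Aut(\C/\Q)$ and the Hodge $\C^*$-action. The singular locus of $X$ is
a smaller invariant cone, so the period point is smooth. Differentiating
the $\C^*$-orbits which tend to this point gives the dimension of $X$,
and the equations of $X$ follow (Proposition \ref{cone}).

\subsection{Earlier work}

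The proof in \cite{V:tr} combines three theorems. The principal one is
due to Zarhin \cite[Theorems 2.2.1 and 2.3.1]{Z:K3}: the special
Mumford--Tate group of $V$ is the full special orthogonal or unitary
group of $V$ over $E$. A second proof \cite{Z:Lie} derives it from a
theorem of Kostant. The other two are the irreducibility of symmetric
powers for unitary groups and of their trace-free parts for orthogonal
groups \cite{Weyl}, and the injectivity of
$\Sym^iH^2(M)\to H^{2i}(M)$ up to the middle degree \cite{V:coh}.
Our argument neither uses nor reproves any of the three.

Section \ref{sec:hodge} is not new: its first subsection follows
\cite{V:tr} and its second goes back to \cite{Z:K3} (see also
\cite{vG,Huy}). We include the proofs. In Proposition \ref{cone},
Step 2 plays the part that irreducibility of the Mumford--Tate action
plays for Zarhin. Step 3 uses the familiar principle that a variety
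with an attracting smooth fixed point of $\C^*$ is controlled by its
tangent space there; see Bia\l ynicki-Birula \cite{BB} and, for actions
of the kind met here, Fu and Hwang \cite[Section 2]{FH}. Our contribution
is to apply it to the minimal cone, where smoothness is automatic.

\subsection{Standard facts used in the proof}
\label{facts}

A {\bf hyperk\"ahler manifold of maximal holonomy} is a simply connected
compact K\"ahler manifold whose holomorphic 2-forms are the multiples of
a symplectic form $\Omega$. Besides basic Hodge theory \cite{Voisin}
and the first properties of affine varieties, we use two classical facts.

\begin{description}
\item[(A)] If $M$ is such a manifold and $\dim_\C M=2n$, then
$1,\Omega,\dots,\Omega^n$ is a basis of $\bigoplus_dH^{d,0}(M)$
\cite[Propositions 3 and 4]{Beauville}.

\item[(B)] (Wedderburn's double centralizer theorem,
\cite[XVII, \S3]{Lang}.) Let $U$ be a finite-dimensional $\Q$-vector
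space which is a simple module over a subalgebra $B\subset\End_\Q(U)$,
and let $D=\End_B(U)$. Then $B=\End_D(U)$.
\end{description}

\section{Hodge structures}
\label{sec:hodge}

\subsection{Transcendental Hodge lattice and transcendental Hodge algebra}

All Hodge structures $H$ below are rational and polarizable, with
$H^{p,q}=0$ unless $p,q\geq0$. Thus every substructure has a
complementary substructure, namely its orthogonal complement for a
polarization.

The group $\Gamma=\Aut(\C/\Q)$ acts on $H_\C=H\otimes_\Q\C$ through the
second factor. For $t\in\C^*$, let $\rho(t)$ act on $H^{p,q}$ as $t^q$.

\begin{claim}\label{descent}
A complex subspace of $H_\C$ is defined over $\Q$ if and only if it is
$\Gamma$-invariant. It is the complexification of a Hodge substructure
if and only if it is invariant under both $\Gamma$ and $\rho$.
\end{claim}

\pf{Proof}
In rational coordinates, the reduced echelon basis of a
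$\Gamma$-invariant subspace is fixed by $\Gamma$, hence rational.
Invariance under $\rho$ means that the subspace is the sum of its
intersections with the $H^{p,q}$.\done

\begin{definition}
Let $H$ have weight $w$. Its {\bf transcendental Hodge lattice} $H_{tr}$
is the intersection of all substructures with $(w,0)$-part equal to
$H^{w,0}$. We write $N(H)$ for the sum of all substructures with zero
$(w,0)$-part.
\end{definition}

\begin{claim}\label{split}
One has $H=H_{tr}\oplus N(H)$, and each summand is the only substructure
complementary to the other.
\end{claim}

\pf{Proof}
By the definitions, any complement to $H_{tr}$ lies in $N(H)$, and any
complement to $N(H)$ contains $H_{tr}$. The first inclusion gives
$H_{tr}+N(H)=H$, and the second gives $H_{tr}\cap N(H)=0$. Both
inclusions are then equalities.\done

For a projective manifold $M$, put $H^d_{tr}(M)=H^d(M,\Q)_{tr}$ and
$N^d=N(H^d(M,\Q))$. The product $H^k(M,\Q)\cdot N^d$ is a substructure
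with zero $(k+d,0)$-part, so $N^*=\bigoplus_dN^d$ is an ideal.

\begin{definition}
The {\bf transcendental Hodge algebra} of $M$ is
\[ H^*(M,\Q)/N^*=\bigoplus_dH^d_{tr}(M). \]
\end{definition}

In \cite{V:tr} the ideal is defined as the orthogonal complement of
$H^*_{tr}(M)$. By Claim \ref{split} this is the same ideal.

\subsection{Hodge structures of K3 type and their symmetric powers}
\label{K3}

Until the end of Section \ref{sec:cones}, $V$ is a simple Hodge structure
of {\bf K3 type}: it has weight 2, and $V^{2,0}$ is a line $\C\Omega$.
We fix any polarization $h$, and denote by $E$ the algebra of Hodge
endomorphisms of $V$.

Define $\iota:E\to\C$ by $a\Omega=\iota(a)\Omega$. If $\iota(a)=0$, then
$\ker a$ is a non-zero substructure, and $a=0$. Hence $\iota$ is
injective and $E$ is a number field. We have the eigenspace decomposition
\[
V_\C=\bigoplus_{\sigma:E\hookrightarrow\C}V_\sigma,\qquad
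V_\sigma=V\otimes_{E,\sigma}\C .
\]
Its summands are preserved by $\rho$ and permuted transitively by
$\Gamma$.

We speak of {\bf the real case} if $\iota(E)\subset\R$, and of
{\bf the complex case} otherwise. A totally real field falls under the
first case, and a CM field under the second. (No other fields occur
\cite[Theorem 1.5.1]{Z:K3}, but we do not need this.)

Consider the real case. The $h$-adjoint $a^*$ of $a\in E$ lies in $E$.
From $h(a\Omega,\bar\Omega)=h(\Omega,a^*\bar\Omega)$ and
$h(\Omega,\bar\Omega)\neq0$ we get $\iota(a)=\overline{\iota(a^*)}$,
so $a^*=a$. It follows that the $V_\sigma$ are pairwise orthogonal, and
that the formula $\Tr_{E/\Q}(a\,h_E(x,y))=h(ax,y)$ defines a
non-degenerate symmetric $E$-bilinear form $h_E$, which induces
$h|_{V_\sigma}$ on each $V_\sigma$. Let $b\in\Sym^2_EV$ be the bivector
dual to $h_E$. Its image $b_\sigma\in\Sym^2V_\sigma$ is dual to
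$h|_{V_\sigma}$, hence non-zero. The sum $\sum_\sigma b_\sigma$ is dual
to $h$, hence rational and of type $(2,2)$.

\begin{definition}\label{defR}
Put $R^*=\Sym^*_EV$ in the complex case, and $R^*=\Sym^*_EV/(b)$ in the
real case. Let $\pi:\Sym^*_\Q V\to R^*$ be the homomorphism of
$\Q$-algebras which is the identity on $V$.
\end{definition}

The map $\pi$ is surjective in positive degrees, because
$a\cdot v_1\cdots v_i=(av_1)v_2\cdots v_i$. Symmetric algebras commute
with extension of scalars, so
\begin{equation}\label{RC}
R^*\otimes_\Q\C=
\begin{cases}
\bigoplus_\sigma\Sym^*V_\sigma&\text{in the complex case,}\\
\bigoplus_\sigma\Sym^*V_\sigma/(b_\sigma)&\text{in the real case,}
\end{cases}
\end{equation}
and $\pi_\C$ is induced by the projections $V_\C\to V_\sigma$.

\section{Hodge cones}
\label{sec:cones}

\subsection{Hodge cones: the definition}

Let $U=V^*$, and regard $\Sym^*V_\C$ as the ring of polynomials on
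$U_\C$. We let $E$ and $\rho$ act on $U_\C$ by transposition. Then
$U_\C=\bigoplus_\sigma U_\sigma$, where $U_\sigma=V_\sigma^*$.

The {\bf period point} $\xi\in U_\C$ is the functional which equals 1 on
$\Omega$ and vanishes on $V^{1,1}\oplus V^{0,2}$. Thus the
$(2i,0)$-component of $f\in\Sym^iV_\C$ is $f(\xi)\Omega^i$. We have
$\xi\in U_\iota$ and $\bar\xi\in U_{\bar\iota}$. Every vector of $U_\C$
is uniquely written as $c\xi+u+s\bar\xi$, with $c,s\in\C$ and
$u\in(V^{1,1})^*$, and
\begin{equation}\label{orbit}
\rho(t)(c\xi+u+s\bar\xi)=c\xi+tu+t^2s\bar\xi .
\end{equation}

\begin{definition}
A {\bf Hodge cone} is a Zariski closed subset of $U_\C$ which is
invariant under $\Gamma$, under $\rho$, and under multiplication by
non-zero scalars. We give it the reduced structure.
\end{definition}

\begin{claim}\label{ideal}
Let $I^i=N(\Sym^i_\Q V)$, and let $X\subset U_\C$ be the common zero set
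of $I=\bigoplus_{i\geq0}I^i$. Then $X$ is the smallest Hodge cone
containing $\xi$, and the ideal of $X$ is $I_\C$.
\end{claim}

\pf{Proof}
The space $I_\C$ is graded, is invariant under $\Gamma$ and $\rho$, and
vanishes at $\xi$. Hence $X$ is a Hodge cone containing $\xi$. Let $Z$
be any such cone and $J$ its ideal, which is graded. By
Claim \ref{descent}, $J^i$ is the complexification of a substructure of
$\Sym^i_\Q V$. Its $(2i,0)$-part is zero, because $\xi\in Z$. Therefore
$J\subset I_\C$ and $Z\supset X$. For $Z=X$ we also have
$I_\C\subset J$, so $J=I_\C$.\done

\subsection{The smallest Hodge cone through the period point}

\begin{proposition}\label{cone}
The cone $X$ is the union of the sets $X_\sigma=X\cap U_\sigma$. The
ideal of $X_\sigma$ in $\Sym^*V_\sigma$ is zero in the complex case, and
is generated by $b_\sigma$ in the real case.
\end{proposition}

\pf{Proof. Step 1}
{\em The point $\xi$ is smooth on $X$.} The singular locus of $X$ is a
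proper closed subset, preserved by every linear or semilinear
automorphism of $U_\C$ which preserves $X$. It is therefore a smaller
Hodge cone, and cannot contain $\xi$.

Let $Y$ be the unique irreducible component of $X$ through $\xi$. The
union $\bigcup_\sigma U_\sigma$ is a Hodge cone containing $\xi$, so it
contains $X$. This proves the first assertion, and shows that
$Y\subset U_\iota$.

\pf{Step 2}
{\em The component $Y$ spans $U_\iota$.} Since $\C^*$ is connected, the
scalars and $\rho$ preserve each irreducible component of $X$, while
$\Gamma$ permutes the components. Consider the algebra of all
endomorphisms of $U_\C$ which preserve the linear span of every
component. It is $\Gamma$-invariant, hence equal to $B\otimes\C$ for a
subalgebra $B\subset\End_\Q(U)$, and it contains $\rho(\C^*)$.

Consequently, the annihilator in $V$ of a $B$-submodule of $U$ is a
Hodge substructure, and every element of $\End_B(U)$ commutes with
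$\rho$. So $U$ is a simple $B$-module and $\End_B(U)\subset E$. By (B),
\[
B\otimes\C\ \supset\ \End_E(U)\otimes\C=\prod_\sigma\End_\C(U_\sigma).
\]
The span of $Y$ is thus a non-zero subspace of $U_\iota$ preserved by
all of $\End_\C(U_\iota)$, and must be $U_\iota$.

\pf{Step 3}
{\em The tangent space $T=T_\xi Y\subset U_\iota$ satisfies
$U_\iota\subset T+\C\bar\xi$.} Since $Y$ is a cone, $\xi\in T$. Take a
point of $Y$ of the form $y=\xi+u+s\bar\xi$. By \eqref{orbit}, the curve
$t\mapsto\xi+tu+t^2s\bar\xi$ lies in $Y$. Its derivative at $t=0$ is
$u$, so $u\in T$ and $y\in T+\C\bar\xi$. The non-zero multiples of such
points $y$ form a non-empty Zariski open subset of the irreducible
variety $Y$. Hence $Y\subset T+\C\bar\xi$, and Step 2 applies.

\pf{Step 4}
By Step 1, $\dim Y=\dim T$. In the complex case
$\bar\xi\notin U_\iota$, so Step 3 gives $T=U_\iota$, and
$Y=X_\iota=U_\iota$.

In the real case, Step 3 shows that $Y$ has codimension at most one in
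$U_\iota$. The rational $(2,2)$-class $\sum_\sigma b_\sigma$ lies in
$I$, and restricts to $b_\iota\neq0$ on $U_\iota$. Hence
$Y\subset X_\iota\subset\{b_\iota=0\}$. So $Y$ is a hypersurface, whose
ideal is generated by an irreducible factor of the quadratic form
$b_\iota$. By Step 2 this factor is not linear. The ideal of $Y$ is
therefore $(b_\iota)$, and $Y=X_\iota$.

This settles $\sigma=\iota$. The other embeddings follow, because
$\gamma\in\Gamma$ takes $X_\iota$ to $X_{\gamma\circ\iota}$ and
$b_\iota$ to $b_{\gamma\circ\iota}$.\done

\section{Transcendental Hodge algebra of a hyperk\"ahler manifold}

We can now prove Verbitsky's theorem.

\begin{theorem}[{\cite[Theorem 5.5]{V:tr}}]\label{main}
Let $M$ be a projective hyperk\"ahler manifold of maximal holonomy and
complex dimension $2n$. Put $V=H^2_{tr}(M)$, and let $E$ be its field of
Hodge endomorphisms. The identity map of $V$ extends to an isomorphism
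of graded algebras, compatible with the Hodge structures,
\[
H^*_{tr}(M)\ \cong\ \Q\oplus\bigoplus_{i=1}^nR^i ,
\]
where $R^i$ is placed in degree $2i$, products of degree above $2n$ are
zero, and
\[
R^i=
\begin{cases}
\Sym^i_EV&\text{if $E$ is a CM field,}\\
\Sym^i_EV\big/\,b\cdot\Sym^{i-2}_EV&\text{if $E$ is totally real.}
\end{cases}
\]
\end{theorem}

\pf{Proof}
Since $H^{2,0}(M)$ is a line, a proper substructure of $V$ has zero
$(2,0)$-part, and lies in $V\cap N^2=0$. So $V$ is simple of K3 type,
and the preceding results apply. By (A), $H^d_{tr}(M)=0$ if $d$ is odd
or $d>2n$, and $H^0_{tr}(M)=\Q$.

Let $1\leq i\leq n$. The cup product $\mu:\Sym^i_\Q V\to H^{2i}(M,\Q)$
is a morphism of Hodge structures, bijective on the $(2i,0)$-parts by
(A). Hence its image contains $H^{2i}_{tr}(M)$. For the same reason, a
substructure of $\Sym^i_\Q V$ has zero $(2i,0)$-part exactly when its
image does, so $\mu^{-1}(N^{2i})=I^i$. Thus $\mu$ induces an isomorphism
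\[
\Sym^i_\Q V/I^i\ \cong\ H^{2i}(M,\Q)/N^{2i}=H^{2i}_{tr}(M).
\]

By \eqref{RC} and Proposition \ref{cone}, the map $\pi_\C$ sends a
polynomial to the collection of its restrictions to the sets $X_\sigma$,
whose union is $X$. Its kernel is therefore the ideal of $X$, which is
$I_\C$ by Claim \ref{ideal}. Thus $\pi$ induces an isomorphism
\[
\Sym^i_\Q V/I^i\ \cong\ R^i .
\]
Both $\mu$ and $\pi$ respect products and Hodge types, and the theorem
follows.\done

\begin{remark}
In \cite{V:tr} the two versions of $R^i$ are denoted by $\Sym^i(V)_E$
and $\Sym^i_+(V)_E$, and the sum starts at $i=0$. Since $H^0(M,\Q)=\Q$,
the term $i=0$ there has to be read as $\Q$ rather than $E$.
\end{remark}

\begin{remark}
One may also regard $R^i$ as a subspace of $\Sym^i_\Q V$, as is done in
\cite{V:tr}. By Claim \ref{split}, $\pi$ has exactly one section over
$R^i$ which is a morphism of Hodge structures, and its image is
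$(\Sym^i_\Q V)_{tr}$. For $1\leq i\leq n$, the cup product maps this
image to a substructure containing $H^{2i}_{tr}(M)$, hence
isomorphically onto $H^{2i}_{tr}(M)$ by dimension. So the theorem also
holds as an equality of subspaces of $H^{2i}(M,\Q)$.
\end{remark}

\begin{remark}
Step 4 of Proposition \ref{cone} shows that $b_\iota$ is irreducible in
the real case. This recovers van Geemen's inequality $\dim_EV\geq3$ for
totally real $E$ \cite[Lemma 3.2]{vG}. It also shows that $R^*$ is
always an integral domain. In particular $x^n\neq0$ in $H^*_{tr}(M)$ for
every non-zero $x\in V$, which is \cite[Theorem 7.1]{V:tr}.
\end{remark}

{\small
\begin{thebibliography}{FH}

\bibitem[Be]{Beauville}
A. Beauville, {\em Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. {\bf 18} (1983),
755--782.

\bibitem[BB]{BB}
A. Bia\l ynicki-Birula, {\em Some theorems on actions of algebraic
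groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[FH]{FH}
B. Fu, J.-M. Hwang, {\em Euler-symmetric projective varieties},
arXiv:1707.06764.

\bibitem[vG]{vG}
B. van Geemen, {\em Real multiplication on K3 surfaces and Kuga Satake
varieties}, Michigan Math. J. {\bf 56} (2008), 375--399;
arXiv:math/0609839.

\bibitem[H]{Huy}
D. Huybrechts, {\em Complex and real multiplication for K3 surfaces},
notes of a talk at GAEL 2008,
\url{https://www.math.uni-bonn.de/people/huybrech/Transcent.pdf}.

\bibitem[L]{Lang}
S. Lang, {\em Algebra}, revised third edition, Graduate Texts in
Mathematics 211, Springer, 2002.

\bibitem[V1]{V:coh}
M. Verbitsky, {\em Cohomology of compact hyperk\"ahler manifolds and its
applications}, Geom. Funct. Anal. {\bf 6} (1996), 601--611;
arXiv:alg-geom/9511009.

\bibitem[V2]{V:tr}
M. Verbitsky, {\em Transcendental Hodge algebra}, arXiv:1512.01011.
Statements are numbered as in version 3.0 (2017).

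\bibitem[Vo]{Voisin}
C. Voisin, {\em Hodge theory and complex algebraic geometry I},
Cambridge University Press, 2002.

\bibitem[W]{Weyl}
H. Weyl, {\em The classical groups. Their invariants and
representations}, Princeton University Press, 1939.

\bibitem[Z1]{Z:K3}
Yu. G. Zarhin, {\em Hodge groups of K3 surfaces}, J. Reine Angew. Math.
{\bf 341} (1983), 193--220.

\bibitem[Z2]{Z:Lie}
Yu. G. Zarhin, {\em Linear irreducible Lie algebras and Hodge
structures}, in: Algebraic geometry (Chicago, 1989), Lecture Notes in
Math. 1479, Springer, 1991, 281--297.

\end{thebibliography}
}

\end{document}
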